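# All model structures for equivalences of marked enriched categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunke, Engel, Kasprowski and Winges proved that the equivalences of (marked) categories and of (marked) preadditive categories are the weak equivalences of a combinatorial simplicial model structure. We determine all model structures with these weak equivalences, over every locally presentable closed symmetric monoidal base. There is exactly one, there are exactly two, or there is a proper class of them, and an explicit condition on the base decides which case occurs. Marked categories have exactly one. Preadditive categories, marked or not, have exactly two. All these structures are proper, simplicial and monoidal, and we characterize the combinatorial ones. For one base with four objects, they are all combinatorial if and only if Vopěnka's principle holds.

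## 1. Introduction

A *marking* on a category is a wide subgroupoid of its groupoid of isomorphisms. Let $\mathcal C$ be one of $\mathbf{Cat}$, $\mathbf{Cat}^+$, $\mathbf{preAdd}$, $\mathbf{preAdd}^+$, where $+$ indicates markings. Let $W$ be the class of morphisms invertible up to (marked) natural isomorphism. The main theorem of [BEKW, Theorem 1.1] says that $(\mathcal C,W)$ extends to a combinatorial simplicial model category. Its cofibrations are the functors that are injective on objects. We call this model structure *canonical*.

### Previous results

The existence of canonical structures is known in considerable generality.

* For $\mathbf{Cat}$, see Joyal–Tierney [JT] and Rezk [Re].
* Lack [La] constructs one on every 2-category with finite limits and colimits. It need not be cofibrantly generated.
* For unmarked enriched categories, cofibrantly generated versions follow from Berger–Moerdijk [BM] or Muro [Mu], by giving the base its trivial model structure.
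* Dell'Ambrogio [De] treats $C^*$-categories, and Bunke [Bu] treats several kinds of marked $*$-categories.

Schommer-Pries [SP] proved that the canonical structure is the *only* model structure on $\mathbf{Cat}$ with weak equivalences $W$. I know of no corresponding classification for marked or preadditive categories, or over a general base.

### New results

For the four categories of [BEKW] we prove the following.

**Theorem A.** *Each of $\mathbf{Cat}$ and $\mathbf{Cat}^+$ has exactly one model structure with weak equivalences $W$. Each of $\mathbf{preAdd}$ and $\mathbf{preAdd}^+$ has exactly two. In the non-canonical one:*

* *the cofibrations are the functors that identify distinct objects only when their common image is a zero object;*
* *the fibrations are the (marked) isofibrations that never identify two distinct zero objects joined by a (marked) isomorphism.*

*All these structures are combinatorial, simplicial, proper and monoidal.*

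This is a special case of a general classification. Throughout, $\mathcal V$ is a locally presentable closed symmetric monoidal category. In Section 2 we define a *context* $\mathcal C$ by three axioms. Examples are small $\mathcal V$-categories $\mathcal V\text{-}\mathbf{Cat}$, their marked version $\mathcal V\text{-}\mathbf{Cat}^+$, and (marked) $C^*$-categories.

Each $X\in\mathcal C$ has a set of objects $\operatorname{ob}X$ and a groupoid $UX$ on this set. In the examples, $UX$ consists of the isomorphisms, the marked isomorphisms, or the unitaries. We write $x\cong x'$ for isomorphism in $UX$, and $W$ for the equivalences in $\mathcal C$.

A *subfunctor* $S\subseteq\operatorname{ob}$ is a family of subsets $S(X)\subseteq\operatorname{ob}X$ preserved by all morphisms. It is *set-generated* if there is a set of pairs $(B_j,\ b_j\in\operatorname{ob}B_j)$ such that $S(X)$ consists of the images of the $b_j$ under all morphisms $B_j\to X$.

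Call $x\in\operatorname{ob}X$ *rigid* if $\operatorname{Aut}_{UY}(gx)$ is trivial for every morphism $g:X\to Y$. The rigid objects form a subfunctor $\operatorname{Rig}$. For a subfunctor $S$ we make three definitions.

* $\mathrm{Cof}_S$ is the class of $f:A\to B$ such that every object of $B$ with at least two preimages lies in $S(B)$.
* A morphism $p:X\to Y$ is *$S$-separated* if $x\in S(X)$, $x\cong x'$ and $px=px'$ imply $x=x'$.
* $\mathrm{Fib}_S$ is the class of $S$-separated $p$ for which $Up$ is an isofibration.

**Theorem B (classification).** *Let $\mathcal C$ be a context.*

1. *The model structures on $\mathcal C$ with weak equivalences $W$ are exactly the triples $(\mathrm{Cof}_S,W,\mathrm{Fib}_S)$ with $S\subseteq\operatorname{Rig}$. Distinct subfunctors give distinct structures.*
2. *All of them are proper and simplicial. On $\mathcal V\text{-}\mathbf{Cat}$ and $\mathcal V\text{-}\mathbf{Cat}^+$ they are all monoidal for the tensor product.*
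3. *The structure belonging to $S$ is combinatorial if and only if $S$ is set-generated.*

Taking $S=\emptyset$ and $\mathcal V=\mathbf{Set}$ or $\mathbf{Ab}$ recovers the main theorem of [BEKW].

Call an object of $\mathcal V$ *subinitial* if it has at most one morphism to each object of $\mathcal V$. A monoid in $\mathcal V$ is subinitial if its underlying object is.

**Theorem C (trichotomy).** *Consider model structures with weak equivalences $W$ on $\mathcal V\text{-}\mathbf{Cat}$, or on $\mathcal V\text{-}\mathbf{Cat}^+$.*

1. *If $\mathcal V$ has no subinitial monoid, there is exactly one, and it is combinatorial.*
2. *If $\mathcal V$ has a subinitial monoid and every such monoid is terminal, there are exactly two, and both are combinatorial.*
3. *Otherwise there is a proper class of distinct combinatorial ones.*

**Theorem D.** *There is a base $\mathcal V_4$ with four objects for which the following are equivalent.*

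1. *Vopěnka's principle holds.*
2. *In every context, every model structure with weak equivalences $W$ is combinatorial.*
3. *Every model structure on $\mathcal V_4\text{-}\mathbf{Cat}$ with weak equivalences $W$ is combinatorial.*

Section 6 gives exact counts for $C^*$-categories and for the additive and Morita localizations of $\mathbf{preAdd}$. It also determines the morphisms along which every pushout is a homotopy pushout.

We work in Gödel–Bernays set theory with global choice. Factorizations in a model category are not required to be functorial. This convention does not affect the counts in Theorems A and C, since combinatorial model categories have functorial factorizations.

## 2. Contexts

Let $\mathcal C$ be a category enriched in small groupoids, with hom-groupoids $[X,Y]$ and hom-sets $\operatorname{Hom}(X,Y)$. Limits and colimits refer to the underlying ordinary category. An *equivalence* is a morphism invertible up to 2-cells. Fix $\mathbf 1\in\mathcal C$ and put
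$$UX=[\mathbf 1,X],\qquad \operatorname{ob}X=\operatorname{Hom}(\mathbf 1,X).$$
A 2-cell $\alpha:f\Rightarrow g$ has components $\alpha_x:fx\to gx$, which form a natural transformation $Uf\Rightarrow Ug$.

Call $p:X\to Y$ *fully faithful* if it is cartesian for the functor $\operatorname{ob}$. That is, for every $g:Z\to Y$, each function $\operatorname{ob}Z\to\operatorname{ob}X$ lifting $\operatorname{ob}g$ is induced by a unique $h:Z\to X$ with $ph=g$.

**Definition 2.1.** The pair $(\mathcal C,\mathbf 1)$ is a *context* if the following hold.

* **(A1)** The underlying category is locally presentable, and $\operatorname{ob}\mathbf 1$ is a singleton.
* **(A2)** For every $Y$ and every function $\varphi:T\to\operatorname{ob}Y$, there is a fully faithful morphism $\varphi^*Y\to Y$ whose object function is $\varphi$. Moreover, $U$ sends fully faithful morphisms to fully faithful functors.
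* **(A3)** Given $f:X\to Y$ and arrows $u_x:fx\to y_x$ of $UY$ for all $x\in\operatorname{ob}X$, there is a unique pair $(g,\ \alpha:f\Rightarrow g)$ with $\alpha_x=u_x$ for all $x$.

We call $\varphi^*Y$ the *inverse image* of $Y$, and $g$ the *transport* of $f$ along $(u_x)$. By (A3), a 2-cell is determined by its source and components. In particular, a 2-cell with identity components is an identity.

The next lemma abstracts familiar facts about functors.

**Lemma 2.2.** *In a context the following hold.*

1. *The functor $\operatorname{ob}$ preserves colimits.*
2. *If $p$ is fully faithful, so is $[Z,p]$ for every $Z$.*
3. *A morphism $p$ is an equivalence if and only if it is fully faithful and $Up$ is essentially surjective.*
4. *Let $q:X\to X'$ be a* surjective equivalence, *meaning an equivalence surjective on objects. Then $q$ has a section. If $f:X\to Y$ sends to an identity every arrow of $UX$ that $q$ sends to an identity, then $f$ factors through $q$.*

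*Proof.* (1) Let $\ast$ be terminal in $\mathcal C$. Sending a set $T$ to the inverse image of $\ast$ along $T\to\operatorname{ob}\ast$ gives a right adjoint to $\operatorname{ob}$.

(2) Let $\beta:pf\Rightarrow pg$. By (A2) there are unique arrows $u_z:fz\to gz$ with $p(u_z)=\beta_z$. Transport gives $\alpha:f\Rightarrow g'$. By (A3), $p\alpha=\beta$ and $pg'=pg$. Since $g'$ and $g$ agree on objects, $g'=g$. The components of $\alpha$ were forced, so $\alpha$ is unique.

(3) Suppose $p:X\to Y$ is fully faithful and $Up$ is essentially surjective. Choose arrows $y\to px_y$ and transport $\mathrm{id}_Y$ along them. The result has the form $pq$ by full faithfulness. Thus $pq\cong\mathrm{id}$. Now $pqp\cong p$ and (2) give $qp\cong\mathrm{id}$.

Conversely, let $p$ be an equivalence, so that every $[Z,p]$, including $Up$, is an equivalence. Let $g:Z\to Y$, and let $\varphi$ lift $\operatorname{ob}g$. Choose $h'$ and $\beta:ph'\Rightarrow g$. Lift each $\beta_z$ to an arrow $h'z\to\varphi z$, and transport $h'$ along these arrows to obtain $h$. Then $\operatorname{ob}h=\varphi$, and $ph=g$ by (A3). Two such lifts are joined by a 2-cell lying over $\mathrm{id}_g$. Its components are identities because $Up$ is faithful, so the lifts are equal.

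(4) Full faithfulness gives a section $s$. By (2) there is $\theta:\mathrm{id}\Rightarrow sq$ with $q\theta=\mathrm{id}$. The components of $f\theta$ are identities, so $f=fsq$. ∎

**Lemma 2.3.** *A context has tensors $X\sharp G$ and cotensors $Y^G$ by all small groupoids $G$. Moreover, $\operatorname{ob}(X\sharp G)=\operatorname{ob}X\times\operatorname{ob}G$.*

*Proof.* For a set $T$ with an element $0$, let $ET$ be the groupoid with object set $T$ and exactly one arrow between any two objects. Let $\pi:X[T]\to X$ be the inverse image along $\operatorname{ob}X\times T\to\operatorname{ob}X$. It is an equivalence, with sections $i_t$ given by $i_tx=(x,t)$. There are unique 2-cells $c_{tt'}:i_t\Rightarrow i_{t'}$ over $\mathrm{id}_X$. They define a functor
$$\Phi:[X[T],Y]\to\operatorname{Fun}(ET,[X,Y]),$$
natural in $T$ and 2-natural in $Y$. It is an equivalence, because evaluation at $0$ and $[i_0,Y]$ are equivalences.

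We show that $\Phi$ is bijective on objects. The 2-cell $i_0\pi\Rightarrow\mathrm{id}$ over $\mathrm{id}_\pi$ has component $(c_{0t})_x$ at $(x,t)$. Thus any $h:X[T]\to Y$ is the transport of $hi_0\pi$ along the arrows $(hc_{0t})_x$, and so is determined by $\Phi(h)$.

Conversely, given $F:ET\to[X,Y]$, transport $F(0)\pi$ along the arrows $F(0\to t)_x$ to get $\alpha:F(0)\pi\Rightarrow h$. By (A3), $\alpha i_t=F(0\to t)$. The interchange law gives $hc_{0t}=\alpha i_t$, so $\Phi(h)=F$. Hence $X[T]=X\sharp ET$.

By (A3), the set of arrows of $[X,Y]$ is naturally
$$\operatorname{Hom}(X,Y)\times_{(\operatorname{ob}Y)^{\operatorname{ob}X}}(\operatorname{Ar}UY)^{\operatorname{ob}X}.$$
So $[-,Y]$ sends colimits to limits, by Lemma 2.2(1). Every groupoid $G$ is a colimit of groupoids $E\{0,\dots,n\}$, indexed by the simplices of its nerve. The corresponding colimit of the $X[\{0,\dots,n\}]$ is therefore a tensor $X\sharp G$, and it has the stated objects.

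Finally, $-\sharp G$ preserves colimits, so it has a right adjoint by (A1). It also preserves tensors, so the adjunction is enriched. This gives cotensors. ∎

Define $\mathcal C^+$ to consist of the pairs $(X,M)$ with $M\subseteq UX$ a wide subgroupoid. Its morphisms preserve markings, and its 2-cells are those with marked components. Give $\mathbf 1$ the marking consisting only of the identity. Then $U(X,M)=M$.

**Proposition 2.4.** *If $\mathcal C$ is a context, so is $\mathcal C^+$.*

*Proof.* The functor $U:\mathcal C\to\mathbf{Gpd}$ has left adjoint $\mathbf 1\sharp-$, so it is accessible and preserves limits. Hence the comma category $\mathbf{Gpd}\downarrow U$ is accessible and complete, and thus locally presentable.

The category $\mathcal C^+$ is equivalent to its full subcategory of functors $G\to UX$ that are faithful and bijective on objects. This subcategory is closed under limits, and under $\lambda$-filtered colimits whenever $U$ preserves these. It is therefore locally presentable by the reflection theorem [AR, 2.48]. This gives (A1).

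For (A2), mark an arrow of $U\varphi^*Y$ when its image is marked. This gives a cartesian morphism that is fully faithful on markings. Every cartesian morphism is isomorphic to one of these.

For (A3), a transport $g$ of $f$ satisfies $g(m)=u_{x'}f(m)u_x^{-1}$ for $m:x\to x'$. So $g$ preserves markings if $f$ does and the $u_x$ are marked. ∎

**Example 2.5.** Take $\mathcal V\text{-}\mathbf{Cat}$ with invertible $\mathcal V$-natural transformations as 2-cells, and let $\mathbf 1$ be the unit $\mathcal V$-category. This category is locally presentable by Kelly–Lack [KL]. Inverse images are given by $(\varphi^*Y)(t,t')=Y(\varphi t,\varphi t')$, so "fully faithful" has its usual meaning. Transport is conjugation by the $u_x$.

Thus $\mathcal V\text{-}\mathbf{Cat}$ and $\mathcal V\text{-}\mathbf{Cat}^+$ are contexts. For $\mathcal V=\mathbf{Set}$ and $\mathbf{Ab}$ these are the four categories of [BEKW], with the same class $W$.

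## 3. The classification

Fix a context. For $b\in\operatorname{ob}B$, let
$$d_b:B_b\to B$$
be the inverse image along the function $\operatorname{ob}B\sqcup\{b'\}\to\operatorname{ob}B$ that extends the identity by $b'\mapsto b$. This is a surjective equivalence. Let $v:b\to b'$ be the arrow over $\mathrm{id}_b$. For any subfunctor $S$,
$$b\in S(B)\iff d_b\in\mathrm{Cof}_S.\tag{1}$$

Given $g:B\to X$ and an arrow $u:gb\to x'$ of $UX$, write $g^u:B_b\to X$ for the transport of $gd_b$ along $u$ at $b'$ and identities elsewhere. Naturality gives $g^u(v)=u$.

**Lemma 3.1.** *Let $S$ be a subfunctor. Then each $S(X)$ is closed under $\cong$. If $p:X\to Y$ is an equivalence and $px\in S(Y)$, then $x\in S(X)$.*

*Proof.* If $x\cong x'$, a transport of $\mathrm{id}_X$ sends $x$ to $x'$. If $q$ is a quasi-inverse of $p$, then $x\cong qpx\in S(X)$. ∎

**Lemma 3.2.** *Let $p:X\to Y$ be a surjective equivalence. A morphism $f:A\to B$ has the left lifting property against $p$ if and only if the following holds: for every $g:B\to Y$ and every $b$ with at least two preimages under $f$, the object $gb$ has exactly one preimage under $p$.*

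*Proof.* Since $p$ is fully faithful, squares with bottom edge $g$ correspond to functions $\varphi:\operatorname{ob}A\to\operatorname{ob}X$ lifting $\operatorname{ob}(gf)$. For the same reason, a square has a diagonal exactly when the square of object sets does. As $\operatorname{ob}p$ is surjective, this happens exactly when $\varphi$ is constant on each fibre of $\operatorname{ob}f$. Every $\varphi$ has this property precisely under the stated condition. ∎

Let $\mathrm{Triv}_S$ be the class of surjective equivalences $X\to Y$ under which each element of $S(Y)$ has exactly one preimage. Objects in the same fibre of an equivalence are isomorphic. By Lemma 3.1, $\mathrm{Triv}_S$ is therefore the class of $S$-separated surjective equivalences.

**Lemma 3.3.** *For every subfunctor $S$, the class $\mathrm{Cof}_S$ consists exactly of the morphisms with the left lifting property against $\mathrm{Triv}_S$. Every morphism factors as a member of $\mathrm{Cof}_S$ followed by a member of $\mathrm{Triv}_S$.*

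*Proof.* Members of $\mathrm{Cof}_S$ have the lifting property by Lemma 3.2. If $b\notin S(B)$ has two preimages under $f:A\to B$, then $d_b\in\mathrm{Triv}_S$. Lemma 3.2 with $g=\mathrm{id}$ shows that $f$ does not lift against $d_b$.

To factor $f:A\to B$, let $p:P\to B$ be the inverse image along
$$(\mathrm{id},f):\ \operatorname{ob}B\sqcup\{a\in\operatorname{ob}A: fa\notin S(B)\}\to\operatorname{ob}B.$$
Then $p\in\mathrm{Triv}_S$. Lift $f$ to $i:A\to P$ by sending $a$ to $fa$ if $fa\in S(B)$, and to $a$ otherwise. Then $i\in\mathrm{Cof}_S$ by Lemma 3.1. ∎

**The canonical structure.** Lack's theorem [La, Theorem 3.3] says that a 2-category with finite limits and colimits has a model structure with these properties. The weak equivalences are the equivalences. The fibrations are the $p$ for which every $[Z,p]$ is an isofibration. Every object is fibrant and cofibrant.

The theorem applies to $\mathcal C$ by (A1) and Lemma 2.3. Indeed, (co)tensors with the arrow category are (co)tensors with $E\{0,1\}$.

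If $Up$ is an isofibration, so is every $[Z,p]$: lift the components of a 2-cell and transport along the lifts. Thus Lack's fibrations are $\mathrm{Fib}_\emptyset$, and his trivial fibrations are the surjective equivalences. By Lemma 3.3 his model structure is $(\mathrm{Cof}_\emptyset,W,\mathrm{Fib}_\emptyset)$.

We prove the classification for slightly more general weak equivalences. Call a class $W'\supseteq W$ *admissible* if its members are fully faithful and every $X\to\mathbf 1$ in $W'$ has $\operatorname{ob}X\ne\emptyset$. The class $W$ itself is admissible.

**Proposition 3.4.** *If a model structure on $\mathcal C$ has an admissible class of weak equivalences, then its cofibrations are $\mathrm{Cof}_S$ for a unique subfunctor $S$, and $S\subseteq\operatorname{Rig}$.*

The uses of cofibrant and fibrant replacement in this proof are adapted from Schommer-Pries's argument for $\mathbf{Cat}$.

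*Proof.* A cofibrant replacement $Q\to\mathbf 1$ is fully faithful and surjective on objects, so it has a section. Hence $\mathbf 1$ is cofibrant. Every trivial fibration is therefore surjective on objects. Being fully faithful, it is a surjective equivalence.

Let $S(B)$ consist of those $b$ such that, for every trivial fibration $p:X\to Y$ and every $g:B\to Y$, the object $gb$ has exactly one preimage under $p$. This is a subfunctor. By Lemma 3.2 the cofibrations are exactly $\mathrm{Cof}_S$. Uniqueness follows from (1).

Since $S$ is a subfunctor, it remains to show that each automorphism $t$ of an object $b\in S(B)$ is trivial. A fibrant replacement of $B$ is faithful on $U$, so we may assume that $B$ is fibrant. The morphism $d_b$ is a trivial cofibration. Hence $(\mathrm{id}_B)^t=kd_b$ for some $k:B\to B$. Evaluating at $v$ gives $t=k(\mathrm{id}_b)=\mathrm{id}$. ∎

**Proposition 3.5.** *Let $(\mathrm{Cof}_\emptyset,W',\mathcal F)$ be a model structure with $W\subseteq W'$, and let $S\subseteq\operatorname{Rig}$. Let $\mathcal F_S$ be the class of $S$-separated members of $\mathcal F$. Then $(\mathrm{Cof}_S,W',\mathcal F_S)$ is a model structure.*

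*Proof.* The class $W'$ satisfies two-out-of-three and is closed under retracts. The class $\mathrm{Cof}_S$ is closed under retracts and composition by Lemma 3.3. Being $S$-separated passes to retracts, since a split monomorphism is injective on objects and preserves $S$ and $\cong$.

The class $\mathcal F\cap W'$ is determined by lifting against $\mathrm{Cof}_\emptyset$, so it consists of the surjective equivalences. Hence $\mathcal F_S\cap W'=\mathrm{Triv}_S$. Lemma 3.3 now supplies one lifting axiom and one factorization axiom. We prove the other two.

*Lifting.* Let $i:A\to B$ lie in $\mathrm{Cof}_S\cap W'$ and let $p:X\to Y$ lie in $\mathcal F_S$. Suppose $ph=gi$. Let $q:B'\to B$ be the inverse image along
$$\operatorname{ob}A\sqcup\bigl(\operatorname{ob}B\setminus i(\operatorname{ob}A)\bigr)\to\operatorname{ob}B.$$
Then $q$ is a surjective equivalence, and $i=qj$, where $j$ is the evident inclusion on objects. Since $j\in\mathrm{Cof}_\emptyset\cap W'$, there is $l:B'\to X$ with $lj=h$ and $pl=gq$.

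Let $u:z\to z'$ be an arrow of $UB'$ with $q(u)$ an identity. If $z=z'$, then $u$ is an identity. Otherwise $qz$ has two preimages under $i$, so $qz\in S(B)$. Then $z\in S(B')$ by Lemma 3.1, and so $lz\in S(X)$. We have $lz\cong lz'$ and $plz=plz'$, so $lz=lz'$ by separatedness. Now $l(u)$ is an automorphism of a rigid object, and hence an identity.

Lemma 2.2(4) gives $l=l'q$. Then $l'i=h$, and $pl'=g$ because $q$ has a section.

*Factorization.* Factor a given morphism as $A\xrightarrow{j}P\xrightarrow{p}B$ with $j\in\mathrm{Cof}_\emptyset\cap W'$ and $p\in\mathcal F$. Define an equivalence relation on $\operatorname{ob}P$ by
$$z\sim z'\iff z=z'\ \text{ or }\ \bigl(z,z'\in S(P),\ z\cong z',\ pz=pz'\bigr).$$
Choose representatives $\bar z$, and let $s:P'\to P$ be the inverse image along the inclusion of the set of representatives. Choose arrows $u_z:z\to\bar z$, taking the identity when $z=\bar z$.

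The transport of $\mathrm{id}_P$ along $(u_z)$ has the form $sq$, where $q:P\to P'$ sends $z$ to $\bar z$. Since $u_{\bar z}$ is an identity, $sqs=s$. Full faithfulness of $s$ then gives $qs=\mathrm{id}$. Thus $q$ is an equivalence. It lies in $\mathrm{Cof}_S$, since it identifies only elements of $S(P)$. Hence $qj\in\mathrm{Cof}_S\cap W'$.

If $z\neq\bar z$, then $p(u_z)$ is an automorphism of the rigid object $pz$. So every $p(u_z)$ is an identity, and $psq=p$. Consequently $ps$ is a retract of $p$ and lies in $\mathcal F$. It is $S$-separated by Lemma 3.1 and the choice of representatives. The required factorization is $pj=(ps)(qj)$. ∎

A model structure is determined by its cofibrations and weak equivalences. Propositions 3.4 and 3.5 with $W'=W$ therefore prove **Theorem B(1)**.

## 4. Properties of the model structures

Let $S\subseteq\operatorname{Rig}$.

**Proof of Theorem B(2).** Every $X\in\mathcal C$ is cofibrant, so the structure is left proper. The canonical structure is right proper because all its objects are fibrant. Since $\mathrm{Fib}_S\subseteq\mathrm{Fib}_\emptyset$, the structure belonging to $S$ is right proper too.

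Let $N$ be the nerve and $\Pi$ the fundamental groupoid functor. Put
$$\operatorname{Map}(X,Y)=N[X,Y],\qquad X\otimes K=X\sharp\Pi K,\qquad Y^K=Y^{\Pi K}.$$
Since $\Pi$ preserves finite products, this makes $\mathcal C$ a tensored and cotensored simplicial category. In the four cases of [BEKW], it is their enrichment. The functor $\otimes$ preserves weak equivalences in each variable, and $\operatorname{ob}(X\otimes K)=\operatorname{ob}X\times K_0$.

Let $f:A\to B$ lie in $\mathrm{Cof}_S$, and let $k:K\to L$ be a monomorphism. On objects, the pushout product $f\square k$ is the pushout product of $\operatorname{ob}f$ and $k_0$. Its fibre over $(b,l)$ is thus the pushout of
$$F\leftarrow F\times F'\to F',\qquad F=f^{-1}(b),\quad F'=k_0^{-1}(l).$$
This pushout is a point if $F$ and $F'$ are both nonempty. If one is empty, it is the other. So it can have two distinct elements only if $F$ or $F'$ does. Here that forces $b\in S(B)$. The morphism $B\to B\otimes L$ given by $l$ then shows that $(b,l)\in S(B\otimes L)$. Hence $f\square k\in\mathrm{Cof}_S$.

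In particular, $f\otimes K$ and $A\otimes k$ are cofibrations. If $f$ is a weak equivalence, then $f\otimes K$ is a trivial cofibration, and so is its pushout along $A\otimes k$. Since $f\otimes L$ is a weak equivalence, so is $f\square k$ by two-out-of-three. The case where $k$ is a weak equivalence is symmetric. Thus the structure is simplicial.

The usual tensor product makes $\mathcal V\text{-}\mathbf{Cat}$ closed symmetric monoidal. In the marked case, mark the isomorphisms $u\otimes u'$ with $u$ and $u'$ marked. Since $u\otimes u'=(u\otimes1)(1\otimes u')$, a functor out of a tensor product preserves markings exactly when it does so in each variable. So this monoidal structure is also closed. Its internal hom is the $\mathcal V$-category of marking-preserving functors, marked componentwise.

In both cases $\otimes$ preserves equivalences in each variable, $\operatorname{ob}(A\otimes B)=\operatorname{ob}A\times\operatorname{ob}B$, and the unit is cofibrant. Now take $k:K\to L$ in $\mathrm{Cof}_S$. The fibre calculation shows that if $(b,l)$ has two preimages under $f\square k$, then $b\in S(B)$ or $l\in S(L)$. Either implies $(b,l)\in S(B\otimes L)$. The argument for trivial cofibrations is unchanged. ∎

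**Proof of Theorem B(3).** A morphism $p:X\to Y$ is fully faithful exactly when
$$\operatorname{Hom}(Z,X)\to\operatorname{Hom}(Z,Y)\times_{(\operatorname{ob}Y)^{\operatorname{ob}Z}}(\operatorname{ob}X)^{\operatorname{ob}Z}\tag{2}$$
is bijective for all $Z$. Both sides send colimits in $Z$ to limits. By (A1) it suffices to test $Z$ in a set $\mathcal G$ that generates $\mathcal C$ under colimits.

Put $\partial Z=\coprod_{\operatorname{ob}Z}\mathbf 1$. Surjectivity of (2) is the right lifting property against $\partial Z\to Z$. Injectivity is the right lifting property against $Z\sqcup_{\partial Z}Z\to Z$. Let $\mathcal I$ consist of these morphisms for $Z\in\mathcal G$, together with $\emptyset\to\mathbf 1$. Lifting against $\mathcal I$ characterizes the surjective equivalences.

Suppose $S$ is generated by a set of pairs $(B_j,b_j)$. By Lemma 3.2, lifting against $\mathcal I\cup\{d_{b_j}\}$ characterizes $\mathrm{Triv}_S$. We claim that lifting against
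$$\mathcal J=\{\mathbf 1\to\mathbf 1\sharp E\{0,1\}\}\cup\{d_{b_j}\}$$
characterizes $\mathrm{Fib}_S$. The members of $\mathcal J$ are trivial cofibrations, which gives one direction.

Conversely, let $p:X\to Y$ lift against $\mathcal J$. The first member of $\mathcal J$ shows that $Up$ is an isofibration. Suppose $x\in S(X)$ and $u:x\to x'$ with $px=px'$. Write $x=gb_j$. Rigidity gives $p(u)=\mathrm{id}$, so $pg^u=pgd_{b_j}$. A diagonal in this square factors $g^u$ through $d_{b_j}$, whence $x=x'$. This proves the claim, so the structure is combinatorial.

Finally, suppose a set $\mathcal I'$ generates $\mathrm{Cof}_S$. Let $S'$ be generated by the pairs $(B,b)$ such that $b$ has two preimages under some $A\to B$ in $\mathcal I'$. Then $S'\subseteq S$ and $\mathcal I'\subseteq\mathrm{Cof}_{S'}$. By Lemma 3.3, $\mathrm{Cof}_S\subseteq\mathrm{Cof}_{S'}$. By (1), $S=S'$, which is set-generated. ∎

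## 5. Counting the model structures

Let $S_\ast$ be the subfunctor generated by the unique object of the terminal member $\ast$ of $\mathcal C$. Every nonempty subfunctor contains $S_\ast$, because every $X$ maps to $\ast$.

**Lemma 5.1.** *If $\operatorname{Rig}=\emptyset$, then $\mathcal C$ and $\mathcal C^+$ each have exactly one model structure with weak equivalences $W$. If $\operatorname{Rig}=S_\ast$, they each have exactly two. All these structures are combinatorial.*

*Proof.* For $\mathcal C$ this follows from Theorem B. Every $g:X\to Y$ is a morphism $(X,M)\to(Y,UY)$, so $\operatorname{Rig}(X,M)=\operatorname{Rig}(X)$. The groupoid $U\ast$ is trivial, since $U$ is a right adjoint, so $S_\ast(X,M)=S_\ast(X)$. Each hypothesis therefore passes to $\mathcal C^+$. ∎

**Lemma 5.2.** *An object $x$ of a $\mathcal V$-category $X$ is rigid if and only if $R=X(x,x)$ is subinitial.*

*Proof.* Suppose $R$ is subinitial. Let $g:X\to Y$, and let $t$ be an automorphism of $gx$. The morphism $R\to Y(gx,gx)$ given by $g$ equals its composite with postcomposition by $t$. Precomposing with the unit of $R$ gives $\mathrm{id}=t$.

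Conversely, let $I$ be the unit of $\mathcal V$. Tensor $X$ with the one-object $\mathcal V$-category on the group monoid $I[\mathbb Z/2]=I\sqcup I$. The image of $x$ has endomorphism object $R\sqcup R$. The generator of $\mathbb Z/2$ gives an automorphism, and composition with it interchanges the two summands. If $x$ is rigid, this automorphism is the identity, so the two coprojections $R\to R\sqcup R$ agree. Hence any two morphisms $R\to Q$ agree. ∎

**Proof of Theorem C.** In case (1), $\operatorname{Rig}=\emptyset$ by Lemma 5.2. In case (2), $\operatorname{Rig}$ is nonempty, and the full subcategory on any rigid object is a terminal $\mathcal V$-category. Thus $\operatorname{Rig}=S_\ast$. Lemma 5.1 settles both cases.

In case (3), choose a non-terminal subinitial monoid $R$. Write $\top$ and $\bot$ for the terminal and initial objects of $\mathcal V$. There is no morphism $\top\to R$: otherwise $R\to\top\to R$ would be the identity, making $R$ terminal. Hence there is no morphism $\top\to\bot$ either.

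For each nonzero cardinal $\kappa$, define $X_\kappa$ to have the ordinals below $\kappa$ as objects, and
$$X_\kappa(i,j)=\begin{cases}\top& i<j,\\ R& i=j,\\ \bot& i>j.\end{cases}$$
The source of a composition map $X_\kappa(j,k)\otimes X_\kappa(i,j)\to X_\kappa(i,k)$ is initial unless $i\le j\le k$. In that case the target is terminal unless $i=j=k$, when we use the multiplication of $R$. Identities are given by the unit of $R$. Each associativity or unit law has initial source, has terminal target, or is a monoid law of $R$. So $X_\kappa$ is a $\mathcal V$-category. In the marked case, mark only the identities.

Let $S_\kappa$ be generated by $(X_\kappa,0)$. By Lemma 5.2, $S_\kappa\subseteq\operatorname{Rig}$. A $\mathcal V$-functor $X_\lambda\to X_\kappa$ must be strictly increasing, because $\top$ maps to neither $R$ nor $\bot$. So for $\kappa<\lambda$ we have $S_\lambda(X_\kappa)=\emptyset\neq S_\kappa(X_\kappa)$. The $S_\kappa$ are therefore distinct, and by Theorem B they give distinct combinatorial model structures. ∎

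**Proof of Theorem A.** The only subinitial set is the empty set, which carries no monoid structure. So $\mathbf{Set}$ falls under case (1).

If $\mathcal V$ has a zero object, the subinitial objects are exactly the zero objects, since they satisfy $\mathrm{id}=0$. Thus every such $\mathcal V$, in particular $\mathbf{Ab}$, falls under case (2). The rigid objects of a preadditive category are its zero objects. The classes $\mathrm{Cof}_{\operatorname{Rig}}$ and $\mathrm{Fib}_{\operatorname{Rig}}$ are then those stated in Theorem A. The remaining assertions follow from Theorem B. ∎

**Proof of Theorem D.** A *graph* is a set with a binary relation. We use the following standard facts [AR, 2.65, Chapter 6 and Appendix].

* Every locally presentable category embeds fully in the category of graphs.
* Under Vopěnka's principle, every proper class of graphs has two distinct members with an embedding of one into the other.
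* If the principle fails, there is a proper class of graphs with no homomorphisms between distinct members.

For a different connection between Vopěnka's principle and cofibrant generation, see Rosický [Ro].

(1)⇒(2). By Theorem B it suffices to show that every subfunctor $S$ is set-generated. If $S$ is not, recursively choose $b_\alpha\in S(B_\alpha)$, for every ordinal $\alpha$, outside the subfunctor generated by the earlier pairs. In the locally presentable category $\mathbf 1/\mathcal C$ there is then no morphism $(B_\alpha,b_\alpha)\to(B_\beta,b_\beta)$ for $\alpha<\beta$.

Embed this category fully in graphs. The resulting graphs are pairwise non-isomorphic, so we may pass to a proper-class subsequence with strictly increasing cardinalities. An embedding between distinct members must go from a smaller index to a larger one. This is a contradiction.

(2)⇒(3) is immediate once $\mathcal V_4$ is defined. Let it be the poset of subsets of $\{0,1\}$, with
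$$P\otimes Q=\{m+n: m\in P,\ n\in Q,\ m+n\le1\}.$$
This product is associative and commutative, has unit $\{0\}$, and preserves unions in each variable. Thus $\mathcal V_4$ is a locally presentable closed symmetric monoidal category.

(3)⇒(1). Every object of $\mathcal V_4$ is subinitial, so $\operatorname{Rig}=\operatorname{ob}$. A graph $G$ defines a $\mathcal V_4$-category $X_G$ on its vertices: put $0\in X_G(x,y)$ exactly when $x=y$, and $1\in X_G(x,y)$ exactly when $(x,y)$ is an edge. The $\mathcal V_4$-functors $X_G\to X_H$ are precisely the graph homomorphisms.

Suppose Vopěnka's principle fails. Take a proper class of nonempty graphs $G_\alpha$ with no homomorphisms between distinct members. Let $S(X)$ consist of all objects in the image of some functor $X_{G_\alpha}\to X$.

Suppose a set of pairs $(B_j,b_j)$ generates $S$. Each $B_j$ receives a functor from some $X_{G_{\alpha_j}}$. Choose $\beta$ different from all $\alpha_j$. Since $S(X_{G_\beta})\neq\emptyset$, some $B_j$ maps to $X_{G_\beta}$. This yields a homomorphism $G_{\alpha_j}\to G_\beta$, a contradiction. By Theorem B, the model structure belonging to $S$ is not combinatorial. ∎

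## 6. Further consequences

**Corollary 6.1.** *Take the (marked) unitary equivalences as weak equivalences. The category of small (marked) $*$-categories has exactly one model structure. The categories of small (marked) $\mathbb C$-linear $*$-categories and of small (marked) unital $C^*$-categories each have exactly two.*

*Proof.* These categories are locally presentable [Bu, §1.1]. The unmarked ones are contexts exactly as in Example 2.5, with unitary natural transformations as 2-cells. Here $\mathbf 1$ is the point in the first case and $\mathbb C$ in the other two.

The terminal $*$-category maps to the group $\mathbb Z/2$, so its object is not rigid and $\operatorname{Rig}=\emptyset$. In the linear cases $-\mathrm{id}_x$ is unitary, so $x$ is rigid exactly when $\mathrm{id}_x=0$. Thus $\operatorname{Rig}=S_\ast$. Apply Lemma 5.1. ∎

Call a morphism of $\mathbf{preAdd}$ an *additive equivalence* if it becomes an equivalence after freely adjoining finite sums. Call it a *Morita equivalence* if it becomes one after also splitting idempotents.

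**Corollary 6.2.** *There are exactly two model structures on $\mathbf{preAdd}$ whose weak equivalences are the additive equivalences. The same holds for the Morita equivalences.*

*Proof.* By [BEKW, §§2.3, 3.2], the canonical structure has left Bousfield localizations whose fibrant objects are the additive categories and the idempotent complete additive categories, respectively. By their universal properties, the two completions are fibrant replacements. So the weak equivalences of these localizations are the two classes in question.

Both classes are admissible. Indeed, a preadditive category embeds fully faithfully in its completions, and $\emptyset\to\mathbb Z$ belongs to neither class. Apply Propositions 3.4 and 3.5, recalling that $\operatorname{Rig}$ has exactly two subfunctors. ∎

The largest model structure in Theorem B gives a sharp criterion for computing pushouts in the $\infty$-category $\mathcal C[W^{-1}]$.

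**Corollary 6.3.** *In any context, every pushout along $f:A\to B$ is a homotopy pushout if and only if $f\in\mathrm{Cof}_{\operatorname{Rig}}$. In $\mathbf{preAdd}$ and $\mathbf{preAdd}^+$, this says that $f$ identifies distinct objects only when their image is zero.*

*Proof.* Homotopy pushouts depend only on $W$. Sufficiency therefore follows from left properness of the structure belonging to $\operatorname{Rig}$.

For necessity, suppose $fa=fa'=b$ with $a\ne a'$. Let $g:B\to Y$, and let $t$ be an automorphism of $gb$. Transport $gf$ along $t$ at $a'$ and identities elsewhere, obtaining $\alpha:gf\Rightarrow h$.

By assumption, the pushout of $f$ and $h$ is a homotopy pushout. The canonical structure is simplicial with all objects fibrant and cofibrant, so $[-,Y]$ sends this square to a homotopy pullback of groupoids. The object $(g,\mathrm{id}_Y,\alpha)$ of the homotopy pullback is therefore isomorphic to one of the form $(g',k,\mathrm{id})$ with $g'f=kh$. That is, there are $\beta:g\Rightarrow g'$ and $\gamma:\mathrm{id}_Y\Rightarrow k$ with
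$$(\gamma h)\circ\alpha=\beta f.$$
The components at $a$ and $a'$ give $\gamma_{gb}=\beta_b=\gamma_{gb}\,t$. Hence $t=\mathrm{id}$, and $b$ is rigid. ∎
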